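\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\DIV}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^{d}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\Pro}{\mathscr{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hrel}{\mathcal{H}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Sharp range and rate of the nonlocal-to-local limit]{Degenerate Cahn-Hilliard systems: Sharp range and rate of the nonlocal-to-local limit}
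\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a nonlocal Cahn-Hilliard system with degenerate mobility converges to its local version whenever it is parabolic at short interaction range. The number of species and the dimension are arbitrary, the surface tension matrix may be singular, and the initial data may be any probability measures. Parabolicity is also necessary for strong convergence at every positive time. For a class of matrices containing all parabolic two-species adhesion models, the error is of exact order $\eps^2$ as long as the local system has a positive regular solution.
\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the system of $N\ge1$ nonlocal Cahn-Hilliard equations
\begin{equation}\label{eq:NL}
\p_t u_i=\DIV(u_i\nabla\mu_i),\qquad \mu=L_\eps u:=A\,B_\eps[u]-Gu,\qquad\text{in }(0,T)\times\Td,
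\end{equation}
where $\Td=\Rd/\Z^d$, $d\ge1$, and $A$, $G$ are real symmetric $N\times N$ matrices. The unknown $u=(u_1,\dots,u_N)$ takes values in the set $\Pro$ of $N$-tuples of probability measures on $\Td$, which is a compact metric space for narrow convergence. The operator $B_\eps$ acts on each component by
\[
B_\eps[f](x)=\frac1{\eps^2}\int_{\Rd}\omega(y)\big(f(x)-f(x-\eps y)\big)\diff y .
\]
Throughout the paper, $\omega\in L^1(\Rd)$ is nonnegative and even, and
\begin{equation}\label{as:omega}
\int_{\Rd}\omega(y)\diff y=1,\qquad \int_{\Rd}y\otimes y\,\omega(y)\diff y=2\Id .
\end{equation}
Any other isotropic covariance reduces to this one after multiplying $\eps$ and $A$ by positive constants. We set $B_0=-\Delta$, so that the formal limit of \eqref{eq:NL} is
\begin{equation}\label{eq:L}
\p_t u_i=\DIV(u_i\nabla\mu_i),\qquad \mu=L_0u=-A\Delta u-Gu .
\end{equation}
The cell-cell adhesion model of Falc\'o, Baker and Carrillo \cite{FBC} corresponds to
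\begin{equation}\label{eq:two}
N=2,\qquad A=\begin{pmatrix}\kappa&\alpha\\ \alpha&1\end{pmatrix},\qquad G=\begin{pmatrix}\gamma&\beta\\ \beta&1\end{pmatrix},\qquad \kappa,\alpha,\gamma>0,\quad\beta\in\R .
\end{equation}
For this model, Carrillo, Elbar and Skrzeczkowski \cite[Theorem 1.2]{CES} proved that solutions of \eqref{eq:NL} converge along a subsequence in $L^2(0,T;H^1(\Td))$ to a weak solution of \eqref{eq:L}. They assume that $\kappa>\alpha^2$ and that the initial energy and entropy are bounded uniformly in $\eps$. We determine the full range of matrices, remove the assumptions on the data, and find the speed of convergence.

Our structural condition is
\begin{equation}\label{P}\tag{P}
A\text{ is positive semidefinite}\quad\text{and}\quad e\cdot Ge<0\ \text{ for all }e\in\ker A\setminus\{0\}.
\end{equation}
It holds if and only if $\eps^{-2}A-G$, the matrix in the second-order part of \eqref{eq:NL}, is positive definite for all small $\eps$. In the case \eqref{eq:two} it reads
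\[
\kappa>\alpha^2,\qquad\text{or}\qquad \kappa=\alpha^2\ \text{ and }\ 2\alpha\beta>\gamma+\alpha^2 .
\]
In the second alternative, \eqref{eq:L} is of mixed order: only the combination $\alpha u_1+u_2$ is subject to surface tension.

For $\eps\ge0$, the energy and the entropy are
\[
E_\eps[u]=\frac12\int_{\Td}u\cdot L_\eps u\diff x,\qquad \Phi[u]=\sum_i\int_{\Td}u_i\log u_i\diff x .
\]
Smooth positive solutions satisfy, with equality in both lines,
\begin{align}
E_\eps[u(t)]+\int_s^t\I_\eps[u]&\le E_\eps[u(s)],& \I_\eps[u]&:=\sum_i\int_{\Td}u_i|\nabla\mu_i|^2\diff x,\label{eq:energy}\\
\Phi[u(t)]+\int_s^t\D_\eps[u]&=\Phi[u(s)],& \D_\eps[u]&:=\sum_i\int_{\Td}\nabla u_i\cdot\nabla\mu_i\diff x.\label{eq:entropy}
\end{align}
We show that \eqref{eq:entropy} holds for every weak solution of \eqref{eq:NL}. A weak solution which also satisfies \eqref{eq:energy} is called \emph{dissipative}. The terms \emph{finite entropy} and \emph{finite energy} indicate that the corresponding estimates start from $s=0$; see Definition \ref{def:sol}. We begin with the existence of such solutions.

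\begin{thm}[Existence for the nonlocal system]\label{thm:ex}
Assume \eqref{P} and let $0<\eps\le\eps_0$, with $\eps_0$ from Lemma \ref{lem:coer}. For every $u^0\in\Pro$ and $T>0$, system \eqref{eq:NL} has a dissipative weak solution with $u(0)=u^0$. It can be chosen with finite entropy if $\Phi[u^0]<\infty$, and with finite energy if $u^0\in L^2(\Td)$.
\end{thm}

The next theorem is the central one.

\begin{thm}[Convergence in the whole parabolic range]\label{thm:conv}
Assume \eqref{P}. Let $u_\eps$ be weak solutions of \eqref{eq:NL} along a sequence $\eps\to0$, with arbitrary data $u_\eps(0)\in\Pro$. If $A$ is singular, assume that they are dissipative. Then there are a subsequence and a weak solution $u$ of \eqref{eq:L} such that the following holds for all $\tau\in(0,T)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $u_\eps\to u$ in $C([0,T];\Pro)$, strongly in $L^2((\tau,T)\times\Td)$ and weakly in $L^2(\tau,T;H^1(\Td))$. Moreover,
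\[
Au_\eps\to Au\quad\text{strongly in }L^2(\tau,T;H^1(\Td)).
\]
One may take $\tau=0$ if the $u_\eps$ have finite entropy and $\sup_\eps\Phi[u_\eps(0)]<\infty$.
\item If the $u_\eps$ are dissipative, then so is $u$, the fluxes $u_{\eps,i}\nabla\mu_{\eps,i}$ converge weakly in $L^1((0,T)\times\Td)$ to those of $u$, and
\begin{equation}\label{eq:uniform}
\sup_{\tau\le t\le T}\|u_\eps(t)-u(t)\|_{L^p(\Td)}\to0\qquad\text{for }1\le p<2 .
\end{equation}
If the $u_\eps$ have finite energy and $E_\eps[u_\eps(0)]\to E_0[u(0)]<\infty$, then $u$ has finite energy.
\end{enumerate}
\end{thm}

The solutions considered in \cite{CES} have finite entropy in our sense. Hence part (i), with $A$ positive definite and $\tau=0$, contains \cite[Theorem 1.2]{CES} and shows that its energy hypothesis is not needed.

We call $U$ a \emph{regular solution} of \eqref{eq:L} if it is a classical solution, $U\in C^1([0,T];C^6(\Td))$, $U(0)\in\Pro$, and all its components are strictly positive. Under \eqref{P}, every smooth positive datum gives rise to one for some $T>0$ (Proposition \ref{prop:regular}). We measure errors by
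\begin{equation}\label{eq:norm}
\|f\|_\eps^2:=\int_{\Td}\big(|f|^2+f\cdot AB_\eps[f]\big)\diff x,\qquad
\Hrel[u|U]:=\sum_i\int_{\Td}u_i\log\frac{u_i}{U_i}\diff x .
\end{equation}

\begin{thm}[Optimal rate]\label{thm:rate}
Assume \eqref{P} and $\int|y|^4\omega\diff y<\infty$. Let $U$ be a regular solution of \eqref{eq:L} on $[0,T]$, let $u_\eps$ be weak solutions of \eqref{eq:NL}, and put $w_\eps=u_\eps-U$. There are $C,\eps_1>0$, depending only on $A,G,\omega,U,T$, such that the following holds for $\eps\le\eps_1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $A$ is positive definite and $u_\eps$ has finite entropy, then
\[
\sup_{0\le t\le T}\|w_\eps(t)\|_{L^1}+\|w_\eps\|_{L^2(0,T;H^1)}\le C\big(\eps^2+\Hrel[u_\eps(0)|U(0)]^{1/2}\big).
\]
\item If $A$ is positive definite or $A=a\otimes a$ with all $a_i>0$, and $u_\eps$ has finite energy, then
\[
\sup_{0\le t\le T}\|w_\eps(t)\|_{\eps}+\|w_\eps\|_{L^2(0,T;H^1)}\le C\big(\eps^2+\|w_\eps(0)\|_\eps\big).
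\]
\end{enumerate}
In either situation, if $u_\eps(0)=U(0)$ and $AU(0)$ is not constant, then
\begin{equation}\label{eq:lower}
\liminf_{\eps\to0}\ \eps^{-2}\sup_{0\le t\le T}\|w_\eps(t)\|_{L^1}>0 .
\end{equation}
\end{thm}

Part (ii) covers every model \eqref{eq:two} satisfying \eqref{P}. The nonlocal solutions are allowed to vanish and to be unbounded. Our last result shows that \eqref{P} cannot be weakened. We write $\one=(1,\dots,1)$.

\begin{thm}[Necessity of parabolicity]\label{thm:sharp}
Suppose that \eqref{P} fails, and let $T>0$. For all small $\eps$ there are smooth solutions $u_\eps$ of \eqref{eq:NL} on $[0,T]$, with $\frac12\le u_{\eps,i}\le\frac32$ and $\sup_\eps|E_\eps[u_\eps(0)]|<\infty$, such that
\[
u_\eps\to\one\ \text{ in }C([0,T];\Pro),\qquad\text{but}\qquad \inf_\eps\|u_\eps(T)-\one\|_{L^1}>0 .
\]
If $\ker A\cap\ker G=\{0\}$, one can also arrange that $u_\eps(0)\to\one$ in $C^\infty(\Td)$.
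\end{thm}

Thus every sequence of dissipative solutions has a subsequence satisfying \eqref{eq:uniform} if and only if \eqref{P} holds. Two questions are not settled here. We obtain no rate once the local solution touches vacuum. For singular $A$, outside the setting of Theorem \ref{thm:rate}, we prove only weak convergence of the gradient of the component of $u_\eps$ in $\ker A$.

The rest of the introduction places these results in the literature and explains the proofs.

\underline{\textit{Nonlocal-to-local limits.}}
For constant mobility, convergence was proved in \cite{MRST,DRST}, and rates were obtained in \cite{AH,HKP}. Degenerate mobility was first treated by Elbar and Skrzeczkowski \cite{ES1}, using the compactness criteria of Bourgain, Brezis and Mironescu and of Ponce. Their method was extended to two species in \cite{CES} and to the mobility $u(1-u)$ in \cite{ES2}. Systems with size exclusion are studied in \cite{DMPZ}, a particle approximation of the scalar equation in \cite{EF}, and existence for the local two-species system with $\kappa>\alpha^2$ in \cite{CEFF}. It is pointed out in \cite{ES2} that the quantitative argument of \cite{AH} does not apply to degenerate mobility, and we know of no earlier rate for \eqref{eq:NL}, even for $N=1$. From \cite{ES1,CES} we take the idea that the entropy dissipation yields compactness once its negative part is absorbed. Lemma \ref{lem:coer} is a Fourier version of \cite[Proposition 2.1 and Lemma 2.2]{CES}.

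\underline{\textit{Singular surface tension.}}
The weak formulation contains the products $\mu_{\eps,i}\nabla u_{\eps,i}$. For singular $A$, the estimates give only weak convergence of each factor in $L^2$, so the compactness argument of \cite{CES} is not available. We instead truncate the chemical potential and use the energy dissipation to control the truncation where $u_{\eps,i}$ is not small (Lemma \ref{lem:flux}). Truncation is a classical tool for such problems \cite{BM}, and the weak identification of a degenerate Cahn-Hilliard flux goes back to \cite{EG}.

\underline{\textit{Rough initial data.}}
The entropy identity follows from a commutator estimate of DiPerna-Lions type \cite{DL}. An argument in the style of Nash then bounds the entropy at time $t$ by $C(1+|\log t|)$, uniformly in $\eps$ and in the data. This is enough to retain the initial condition in the limit. To construct solutions satisfying \eqref{eq:energy} we mollify the energy, as in the blob method \cite{LMG,CCP}, whereas \cite{CES} uses the JKO scheme.

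\underline{\textit{Stability and instability.}}
The rate comes from adding a relative entropy to a relative energy. Huo, J\"ungel and Tzavaras \cite{HJT} used such a combination to prove weak-strong uniqueness for Maxwell-Stefan-Cahn-Hilliard systems. For singular $A$, the direct bound on the error terms has the same order as the dissipation, and Lemma \ref{lem:remainder} is needed to gain a small factor. The counterexample is built in an analytic Wiener algebra, of the kind used by Duchon and Robert \cite{DR} for vortex sheets.

\section{Energy and entropy estimates}\label{sec:est}

Condition \eqref{P} is assumed everywhere except in Section \ref{sec:sharp}. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\Td)$, and $\|\cdot\|_{L^1}$ also for the total variation of a measure. The constants $c,C>0$ may depend on $A,G,\omega,T$, but never on $\eps$ or on the nonlocal solution. We fix a standard even mollifier $K_\delta\ge0$ supported in the ball of radius $\delta$.

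\subsection{Coercivity}
On the mode $e^{ik\cdot x}$, $k\in2\pi\Z^d$, the operators $B_\eps$ and $L_\eps$ act as multiplication by
\[
b_\eps(k)=\frac{b(\eps k)}{\eps^2},\qquad M_\eps(k)=b_\eps(k)A-G,\qquad\text{where}\quad b(\xi)=\int_{\Rd}\omega(y)(1-\cos(\xi\cdot y))\diff y
\]
and $b_0(k)=|k|^2$. The function $b$ is continuous and positive away from $0$. By \eqref{as:omega}, $b(\xi)/|\xi|^2\to1$ as $\xi\to0$, and by the Riemann-Lebesgue lemma $b(\xi)\to1$ as $|\xi|\to\infty$. Therefore
\begin{equation}\label{eq:symbol}
c\min(|k|^2,\eps^{-2})\le b_\eps(k)\le|k|^2,\qquad \lim_{\eps\to0}b_\eps(k)=|k|^2,\qquad\lim_{|k|\to\infty}b_\eps(k)=\eps^{-2}.
\end{equation}
The quadratic forms $2E_\eps$, $\D_\eps$ and $\|\cdot\|_\eps^2$ have symbols $M_\eps$, $|k|^2M_\eps$ and $\Id+b_\eps A$. We use their Fourier series to define them on measures, allowing the value $+\infty$. We put $\|\nabla f\|_\eps^2=\sum_l\|\p_lf\|_\eps^2$ and denote by $f^{>R}$ the part of $f$ with frequencies $|k|>R$.

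\begin{lem}\label{lem:coer}
There is $\eps_0>0$ such that, for $0\le\eps\le\eps_0$, $R\ge1$ and all $\R^N$-valued $f$,
\begin{gather}
|E_\eps[f]|\le C\|f\|_\eps^2,\qquad E_\eps[f]\ge c\|f\|_\eps^2-C\|f\|_{L^1}^2,\qquad \D_\eps[f]\ge c\|\nabla f\|_\eps^2-C\|f\|_{L^1}^2,\label{eq:coer}\\
\|f\|_{H^1}+\|L_\eps f\|\le C\big(\|\nabla f\|_\eps+\|f\|_{L^1}\big),\label{eq:mu}\\
\|f^{>R}\|_\eps\le R^{-1}\|\nabla f\|_\eps,\qquad \|Af^{>R}\|_{H^1}\le C(R^{-1}+\eps)\|\nabla f\|_\eps,\label{eq:tail}\\
\|f\|_\eps^2\le R^{-2}\|\nabla f\|_\eps^2+CR^{d+2}\|f\|_{L^1}^2.\label{eq:nash}
\end{gather}
Moreover, $M_\eps(k)$ is positive definite for $|k|\ge k_0$, with $k_0$ independent of $\eps$.
\end{lem}

\begin{proof}
The matrix $\lambda_0A-G$ is positive definite for some $\lambda_0>0$ (Finsler's lemma). Indeed, otherwise there are unit vectors $e_n$ with $n\,e_n\cdot Ae_n\le e_n\cdot Ge_n$, and a limit point $e$ satisfies $Ae=0$ and $e\cdot Ge\ge0$, contrary to \eqref{P}. By \eqref{eq:symbol} we can choose $k_0$, $\eps_0$ so that $b_\eps(k)\ge2\lambda_0$ for $|k|\ge k_0$ and $\eps\le\eps_0$. For such $k$,
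\[
M_\eps(k)\ge(\lambda_0A-G)+\tfrac12b_\eps(k)A\ge c\,(\Id+b_\eps(k)A).
\]
On the finitely many other modes all symbols are uniformly bounded, and $|\hat f(k)|\le\|f\|_{L^1}$. This gives \eqref{eq:coer}, whose first inequality is immediate. The remaining estimates follow mode by mode from \eqref{eq:symbol} and $|Az|^2\le|A|\,\bar z\cdot Az$. For \eqref{eq:mu} we use $b_\eps^2|Az|^2\le C|k|^2b_\eps\,\bar z\cdot Az$. For \eqref{eq:tail} we use $b_\eps(k)^{-1}\le C(R^{-2}+\eps^2)$ when $|k|>R$. For \eqref{eq:nash}, each of the at most $CR^d$ modes with $|k|\le R$ contributes at most $CR^2\|f\|_{L^1}^2$.
\end{proof}

\subsection{Weak solutions and the entropy identity}
One definition serves for both systems.

\begin{Def}\label{def:sol}
Let $\eps\ge0$. A curve $u\in C([0,T];\Pro)$ is a weak solution of \eqref{eq:NL}, or of \eqref{eq:L} if $\eps=0$, if $u(t)$ has a density for every $t>0$,
\begin{equation}\label{eq:reg}
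u\in L^2(\tau,T;H^1(\Td)),\qquad\mu=L_\eps u\in L^2((\tau,T)\times\Td)
\end{equation}
for all $\tau\in(0,T)$, and
\begin{equation}\label{eq:weak}
\int_{\Td}\big(u_i(t)-u_i(s)\big)\varphi\diff x=\int_s^t\!\int_{\Td}\mu_i\DIV(u_i\nabla\varphi)
\end{equation}
for all $i$, $0<s<t\le T$ and $\varphi\in C^\infty(\Td)$. Its fluxes are the distributions $J_i=\nabla(u_i\mu_i)-\mu_i\nabla u_i$. We say that $u$
\begin{itemize}
\item has finite entropy if $\Phi[u(0)]<\infty$ and \eqref{eq:reg} holds with $\tau=0$;
\item is dissipative if the $J_i$ are locally integrable and \eqref{eq:energy} holds for a.e.\ $s\in(0,T)$ and all $t\in[s,T]$, with $\I_\eps[u]$ understood as $\sum_i\int|J_i|^2/u_i$;
\item has finite energy if it has both properties above, $E_\eps[u(0)]<\infty$, and \eqref{eq:energy} also holds for $s=0$.
\end{itemize}
\end{Def}

As usual, $|J|^2/0$ is $0$ if $J=0$ and $+\infty$ otherwise. For $\eps>0$ the operator $L_\eps$ is bounded on $H^1$, so $J_i=u_i\nabla\mu_i$ is a product of two square-integrable functions.

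\begin{lem}\label{lem:entropy}
For $\eps>0$, every weak solution satisfies $\Phi[u(s)]<\infty$ and \eqref{eq:entropy} for all $0<s<t\le T$. If it has finite entropy, \eqref{eq:entropy} also holds for $s=0$.
\end{lem}

\begin{proof}
Fix $i$ and write $f=u_i$, $v=\nabla\mu_i$, $f_\delta=K_\delta*f$, $v_\delta=K_\delta*v$. By Lemma \ref{lem:comm},
\[
\p_tf_\delta=\DIV(f_\delta v_\delta)+r_\delta,\qquad r_\delta\to0\ \text{ in }L^1((s,t)\times\Td).
\]
Define $F_n$ by $F_n(1)=F_n'(1)=0$ and $F_n''(r)=r^{-1}1_{[1/n,n]}(r)$, and let $\psi_n(r)=\min(n,\max(r,1/n))$. Multiplication by $F_n'(f_\delta)$ gives
\[
\int F_n(f_\delta(t))-\int F_n(f_\delta(s))=-\int_s^t\!\int\nabla\psi_n(f_\delta)\cdot v_\delta+\int_s^t\!\int F_n'(f_\delta)\,r_\delta .
\]
We can let $\delta\to0$, because $F_n$ is Lipschitz, $v_\delta\to v$ in $L^2$ and $\nabla\psi_n(f_\delta)\weak\nabla\psi_n(f)$ in $L^2$. As $n\to\infty$, we have $0\le F_n(r)\uparrow r\log r-r+1$ and $\nabla\psi_n(f)\to\nabla f$ in $L^2$. Summing over $i$ yields \eqref{eq:entropy}, with the entropies in $[0,\infty]$. Since $\Phi[u(t)]<\infty$ for a.e.\ $t$, they are finite at every positive time.
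\end{proof}

\subsection{Estimates independent of the initial data}
Set
\[
Q(t)=1+\|\nabla u(t)\|_\eps^2,\qquad\ell(t)=1+|\log t|,\qquad\theta=\frac{d+2}{d+4}.
\]

\begin{proposition}\label{prop:smooth}
Let $0<\eps\le\eps_0$ and let $u$ be a weak solution of \eqref{eq:NL}. For $0<t\le T$,
\begin{equation}\label{eq:smooth1}
\Phi[u(t)]+\int_t^TQ\le C\ell(t).
\end{equation}
If $u$ has finite entropy, then $\int_0^TQ\le C(1+\Phi[u(0)])$. If $u$ is dissipative, then
\begin{equation}\label{eq:smooth2}
\|u(t)\|_\eps^2+\int_t^T\I_\eps[u]\le C\Big(\frac{\ell(t)}t\Big)^\theta,\qquad \int_0^t\|J_i\|_{L^1}\le Ct^{\frac{1-\theta}2}\ell(t).
\end{equation}
Finally, if $A$ is positive definite or $u$ is dissipative, then $u:[0,T]\to\Pro$ has a modulus of continuity independent of $\eps$ and $u$.
\end{proposition}

\begin{proof}
\underline{\textit{Step 1: The entropy.}} Let $h(t)=\Phi[u(t)]\ge0$. By Lemma \ref{lem:entropy} and \eqref{eq:coer},
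\begin{equation}\label{eq:hprime}
h'\le-cQ+C .
\end{equation}
Jensen's inequality and \eqref{eq:mu} give $h\le\sum_i\log\|u_i\|^2\le N\log(CQ)$. Hence the positive function $y=e^{-h/N}$ satisfies $y'\ge c-Cy$ on $(0,T)$, and so $y(t)\ge ct$. This means that $h(t)\le C\ell(t)$. Integrating \eqref{eq:hprime} gives \eqref{eq:smooth1}, as well as the bound for solutions of finite entropy.

\underline{\textit{Step 2: The energy.}} The choice $R=Q^{1/(d+4)}$ in \eqref{eq:nash} gives
\begin{equation}\label{eq:Qtheta}
\|u\|_\eps^2\le CQ^\theta .
\end{equation}
Let $u$ be dissipative. By \eqref{eq:energy}, \eqref{eq:coer} and \eqref{eq:Qtheta}, we have $\|u(t)\|_\eps^2+\int_t^T\I_\eps[u]\le CQ(s)^\theta$ for a.e.\ $s\in(t/2,t)$. Averaging in $s$ and using Jensen's inequality and \eqref{eq:smooth1}, we obtain the first part of \eqref{eq:smooth2}. Since $\|J_i\|_{L^1}\le\I_\eps[u]^{1/2}$, it follows that
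\[
\int_{t/2}^t\|J_i\|_{L^1}\le Ct^{\frac{1-\theta}2}\ell(t).
\]
Summation over the intervals $(2^{-j-1}t,2^{-j}t)$ gives the second part.

\underline{\textit{Step 3: Equicontinuity.}} Fix $\varphi\in C^\infty(\Td)$ and let $g(t)=|\frac{d}{dt}\int u_i\varphi|$. It suffices to show, with uniform constants, that $g$ is bounded in $L^p(\tau,T)$ for some $p>1$ and each $\tau>0$, and that $\int_0^\tau g\le C_\varphi\tau^{(1-\theta)/2}\ell(\tau)$. For dissipative solutions this follows from \eqref{eq:smooth2}.

Suppose that $A$ is positive definite, so that $\|f\|_\eps^2$ is comparable to $\|f\|^2+\langle B_\eps[f],f\rangle$. The formula
\[
\langle B_\eps[f],f\rangle=\frac1{2\eps^2}\int_{\Td}\int_{\Rd}\omega(y)|f(x)-f(x-\eps y)|^2\diff y\diff x
\]
shows that $\langle B_\eps[u_i\nabla\varphi],u_i\nabla\varphi\rangle\le C_\varphi\|u\|_\eps^2$. The Cauchy-Schwarz inequality for this quadratic form and \eqref{eq:Qtheta} yield
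\[
g=|\langle u_i\nabla\varphi,(L_\eps\nabla u)_i\rangle|\le C_\varphi\|u\|_\eps\|\nabla u\|_\eps\le C_\varphi Q^{\frac{1+\theta}2}.
\]
By \eqref{eq:smooth1} we can take $p=2/(1+\theta)$, and H\"older's inequality gives $\int_{t/2}^tg\le C_\varphi t^{(1-\theta)/2}\ell(t)$. We conclude by the same dyadic summation.
\end{proof}

\section{Existence of dissipative solutions to the nonlocal system}

In this section $\eps\in(0,\eps_0]$ is fixed, and bounds may depend on it.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\underline{\textit{Step 1: A regularized problem.}} Let first $u^0\in L^2$. For $\delta\in(0,1)$ consider
\[
\p_tz_i=\DIV j_i,\qquad j_i=\delta\nabla z_i+z_i\nabla K_\delta*(L_\eps v)_i,\qquad v=K_\delta*z,\qquad z(0)=e^{\delta\Delta}u^0 .
\]
The drift is the convolution of $z$ with a smooth kernel, so the conserved masses bound it in every $C^m$. The contraction principle and linear parabolic theory therefore give a global smooth positive solution. Direct differentiation shows that
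\begin{equation}\label{eq:approx}
\frac{d}{dt}\Phi[z]\le-\D_\eps[v],\qquad\frac d{dt}\big(E_\eps[v]+\delta\Phi[z]\big)=-\sum_i\int_{\Td}\frac{|j_i|^2}{z_i}.
\end{equation}
Also $\Phi[z(0)]\le\Phi[u^0]$, and $E_\eps[v(0)]\to E_\eps[u^0]$ as $\delta\to0$. By \eqref{eq:coer}, the quantities $\sup_t\Phi[z]$, $\int_0^T\|\nabla v\|_\eps^2$ and $\int_0^T\!\int|j_i|^2/z_i$ are bounded uniformly in $\delta$. In particular $j_i$ is bounded in $L^2(0,T;L^1)$. By the Arzel\`a-Ascoli theorem, along a sequence $\delta\to0$ both $z$ and $v$ converge in $C([0,T];\Pro)$ to the same limit $u$, and $u(0)=u^0$. Lemma \ref{lem:compact} applies to $v$ with $\tau=0$. Thus $v\to u$ and $\nabla L_\eps v\weak\nabla\mu$ in $L^2((0,T)\times\Td)$, where $\mu=L_\eps u$.

\underline{\textit{Step 2: The limit $\delta\to0$.}} Let $\Psi(t,x)$ be a smooth vector field. Since $z_i\ge0$, we have $|K_\delta*(z_i\Psi)-v_i\Psi|\le\delta\|\nabla\Psi\|_\infty v_i$. Consequently, for $0\le s<t\le T$,
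\[
\int_s^t\!\int j_i\cdot\Psi=\int_s^t\!\int\Big(K_\delta*(z_i\Psi)\cdot\nabla(L_\eps v)_i-\delta z_i\DIV\Psi\Big)\longrightarrow\int_s^t\!\int u_i\nabla\mu_i\cdot\Psi .
\]
This proves \eqref{eq:weak}. Passing to the limit in the integral of $|j_i|^2/z_i\ge2j_i\cdot\Psi-z_i|\Psi|^2$ and taking the supremum over $\Psi$, we get
\[
\int_s^t\!\int u_i|\nabla\mu_i|^2\le\liminf_{\delta\to0}\int_s^t\!\int\frac{|j_i|^2}{z_i}.
\]
The second relation in \eqref{eq:approx} and Lemma \ref{lem:compact} now give \eqref{eq:energy} for $s=0$ and for a.e.\ $s$, and for all $t\ge s$. In particular $u(t)\in L^2$ for all $t$, and $u$ is a solution of finite energy.

\underline{\textit{Step 3: General data.}} For $u^0\in\Pro$, let $u^n$ be the solutions just constructed with data $K_{1/n}*u^0$. By Proposition \ref{prop:smooth}, a subsequence converges in $C([0,T];\Pro)$ to some $u$ with $u(0)=u^0$, and Lemma \ref{lem:compact} applies for every $\tau>0$. The fluxes converge on $(\tau,T)\times\Td$, being products of a strongly and a weakly convergent sequence in $L^2$. Hence \eqref{eq:weak} and \eqref{eq:energy} follow as in Step 2. By \eqref{eq:smooth1} and the lower semicontinuity of $\Phi$, $u(t)$ has a density for $t>0$. If $\Phi[u^0]<\infty$, then $\Phi[u^n(0)]\le\Phi[u^0]$ and we may take $\tau=0$.
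\end{proof}

\section{The limit $\eps\to0$}

\subsection{Identification of the flux}
The following lemma replaces strong compactness of the gradients.

\begin{lem}\label{lem:flux}
Let $\Omega=(s,t)\times\Td$ and $f_n,g_n\in L^2(s,t;H^1(\Td))$ with $f_n\ge0$. Suppose that $f_n\to f$ and $g_n\weak g$ in $L^2(\Omega)$, and that
\[
\sup_n\int_\Omega\big(|\nabla f_n|^2+f_n|\nabla g_n|^2\big)<\infty .
\]
Then $f_n\nabla g_n\weak J:=\nabla(fg)-g\nabla f$ in $L^{4/3}(\Omega)$, and $\int_\Omega|J|^2/f\le\liminf_n\int_\Omega f_n|\nabla g_n|^2$.
\end{lem}

\begin{proof}
We may pass to subsequences, so we assume that $\sqrt{f_n}\nabla g_n\weak\zeta$ in $L^2$. As $\sqrt{f_n}\to\sqrt f$ in $L^4$, we have $f_n\nabla g_n\weak\sqrt f\zeta$ in $L^{4/3}$. Both assertions follow once we prove that
\begin{equation}\label{eq:ident}
\sqrt f\,\zeta=\nabla(fg)-g\nabla f .
\end{equation}

\underline{\textit{Step 1: Truncation.}} For $R\in\mathbb N$ let $T_R(r)=\max(-R,\min(r,R))$. After a diagonal extraction, $T_R(g_n)$ converges weakly-$*$ in $L^\infty(\Omega)$ to some $g^R$ for each $R$. The $g^R$ are bounded in $L^2$, and
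\[
\|g^R-g\|_{L^1(\Omega)}\le\sup_n\|T_R(g_n)-g_n\|_{L^1(\Omega)}\le C/R .
\]
Hence $g^R\weak g$ in $L^2$ as $R\to\infty$. Fix $\delta\in(0,1)$ and put
\[
h(r)=\min(r/\delta,1),\qquad p(r)=\min\big((r-\delta)_+,1/\delta\big),\qquad F_n=h(f_n)T_R(g_n).
\]
Since $h(r)\le\sqrt{r/\delta}$,
\[
|\nabla F_n|\le\delta^{-1/2}\sqrt{f_n}\,|\nabla g_n|+R\delta^{-1}|\nabla f_n| .
\]
It follows that $F_n\weak F:=h(f)g^R$ in $L^2(s,t;H^1)$. On the set where $p(f_n)\ne0$ we have $h(f_n)=1$ and $\nabla h(f_n)=0$ a.e. Moreover, $p(f_n)$ is bounded and converges in measure. Therefore, weakly in $L^2$,
\begin{equation}\label{eq:trunc}
p(f_n)\nabla T_R(g_n)=p(f_n)\nabla F_n\weak p(f)\nabla F=\nabla\big(p(f)g^R\big)-g^R\nabla p(f).
\end{equation}
The last equality is the product rule: $F=g^R$ on $\{f>\delta\}$, while $p(f)$ and $\nabla p(f)$ vanish a.e.\ on $\{f\le\delta\}$.

\underline{\textit{Step 2: Removing the truncation.}} The function $q(r)=p(r)/\sqrt r$, with $q(0)=0$, is continuous and bounded by $\delta^{-1/2}$. Thus $p(f_n)\nabla g_n\weak q(f)\zeta$ in $L^2$. By Chebyshev's inequality,
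\[
\big\|p(f_n)\big(\nabla g_n-\nabla T_R(g_n)\big)\big\|_{L^1(\Omega)}\le\delta^{-1/2}\,|\{|g_n|>R\}|^{1/2}\,\big\|\sqrt{f_n}\nabla g_n\big\|_{L^2(\Omega)}\le\frac{C_\delta}R .
\]
So the limit in \eqref{eq:trunc} differs from $q(f)\zeta$ by at most $C_\delta/R$ in $L^1(\Omega)$. Letting $R\to\infty$ gives
\[
q(f)\zeta=\nabla(p(f)g)-g\nabla p(f)
\]
in distributions. As $\delta\to0$, we have $q(f)\to\sqrt f$ in $L^2$ and $p(f)\to f$ in $L^2(s,t;H^1)$, since $\nabla f=0$ a.e.\ on $\{f=0\}$. This proves \eqref{eq:ident}.
\end{proof}

\subsection{Convergence to the local system}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\underline{\textit{Step 1: Compactness.}} By Proposition \ref{prop:smooth} and the Arzel\`a-Ascoli theorem, a subsequence converges to some $u$ in $C([0,T];\Pro)$. The same proposition allows us to apply Lemma \ref{lem:compact} for every $\tau>0$, and for $\tau=0$ under the entropy assumption in (i). We obtain all the convergences in (i), together with $\mu_\eps\weak\mu=L_0u$ in $L^2((\tau,T)\times\Td)$. By \eqref{eq:smooth1}, $u(t)$ has a density for $t>0$.

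\underline{\textit{Step 2: The equation and the energy inequality.}} If $A$ is positive definite, then $u_\eps\to u$ strongly in $L^2(\tau,T;H^1)$, and we pass to the limit directly in \eqref{eq:weak}. From now on let the $u_\eps$ be dissipative, with $A$ possibly singular. By \eqref{eq:smooth2}, Lemma \ref{lem:flux} applies to $u_{\eps,i}$ and $\mu_{\eps,i}$ on every interval $(s,t)$ with $s>0$. It shows that
\[
u_{\eps,i}\nabla\mu_{\eps,i}\weak J_i=\nabla(u_i\mu_i)-\mu_i\nabla u_i,\qquad\int_s^t\I_0[u]\le\liminf_{\eps\to0}\int_s^t\I_\eps[u_\eps].
\]
The first relation gives \eqref{eq:weak} for $u$. By the second bound in \eqref{eq:smooth2}, it extends to weak convergence in $L^1((0,T)\times\Td)$. The second relation and the statements on energies in Lemma \ref{lem:compact} give \eqref{eq:energy} for a.e.\ $s$ and all $t\ge s$. Under the last assumption of (ii), the data are bounded in $L^2$ and so have bounded entropy. The same argument then works with $s=0$.

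\underline{\textit{Step 3: Strong continuity of the limit.}} Fix $i$ and write $f=u_i$ and $J_i=\sqrt f\zeta$, where $\zeta\in L^2((\tau,T)\times\Td)$ for all $\tau>0$. With $f_\delta=K_\delta*f$, the Cauchy-Schwarz inequality gives $|K_\delta*J_i|^2\le f_\delta\,(K_\delta*|\zeta|^2)$. Hence
\[
\Big|\frac d{dt}\int(f_\delta+\delta)^{3/2}\Big|=\frac34\Big|\int\frac{\nabla f_\delta\cdot(K_\delta*J_i)}{(f_\delta+\delta)^{1/2}}\Big|\le\frac34\|\nabla f\|\,\|\zeta\| .
\]
The right-hand side is integrable on $(\tau,T)$ and independent of $\delta$. By \eqref{eq:smooth2}, $f$ is bounded and weakly continuous in $L^2$ on $[\tau,T]$. Letting $\delta\to0$, we see that $t\mapsto\|f(t)\|_{L^{3/2}}$ is continuous. Uniform convexity then gives $u\in C((0,T];L^{3/2})$. In particular, $\Phi[u(t)]$ is continuous on $(0,T]$.

\underline{\textit{Step 4: Uniform convergence.}} Let $t_\eps\to t\in(0,T]$ along any further subsequence. For a.e.\ $s<t$ we have $u_\eps(s)\to u(s)$ in $L^2$, so \eqref{eq:hprime} implies
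\[
\limsup_{\eps\to0}\Phi[u_\eps(t_\eps)]\le\Phi[u(s)]+C(t-s).
\]
Letting $s\uparrow t$ and using Step 3, we find $\limsup\Phi[u_\eps(t_\eps)]\le\Phi[u(t)]$. By Pinsker's inequality,
\[
c\,\|u_\eps(t_\eps)-u(t)\|_{L^1}^2\le\Phi[u_\eps(t_\eps)]+\Phi[u(t)]-2\Phi\Big[\frac{u_\eps(t_\eps)+u(t)}2\Big].
\]
The midpoints converge narrowly to $u(t)$ and $\Phi$ is lower semicontinuous, so the right-hand side tends to $0$. Together with Step 3, this proves \eqref{eq:uniform} for $p=1$. Interpolation with the $L^2$ bound in \eqref{eq:smooth2} gives all $p<2$.
\end{proof}

\section{Rate of convergence}

Let $U$ be a regular solution, on which the constants may now depend, and let $u=u_\eps$ be a solution of finite entropy. We use the notation
\[
w=u-U,\qquad\nu=L_\eps U,\qquad\xi=L_\eps w=\mu-\nu,\qquad r=L_0U-L_\eps U,
\]
\[
\Hrel(t)=\Hrel[u(t)|U(t)],\qquad W(t)=\|\nabla w\|_\eps^2,\qquad V(t)=\sum_i\int_{\Td}u_i|\nabla\xi_i|^2 .
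\]
Since $\omega$ is even and has a finite fourth moment, Taylor's formula and dominated convergence give
\begin{equation}\label{eq:consistency}
\eps^{-2}r\to A\Lambda U\ \text{ in }C([0,T];C^2(\Td)),\qquad\Lambda:=\frac1{24}\int_{\Rd}\omega(y)(y\cdot\nabla)^4\diff y .
\end{equation}
In particular, $\|r\|_{C^2}\le C\eps^2$ and $\|\nu\|_{C^2}\le C$. As $w$ has mean zero, \eqref{eq:mu} and the inequalities of Poincar\'e and Pinsker yield
\begin{equation}\label{eq:basic}
\|w\|_{H^1}^2+\|\xi\|^2\le CW,\qquad\|w\|_{L^1}^2\le C\Hrel .
\end{equation}
For a family $Z=(Z_1,\dots,Z_N)$ of vector fields we put
\[
\Rem(Z)=\sum_i\int_{\Td}w_i\,Z_i\cdot\nabla\xi_i\diff x .
\]

\subsection{Relative entropy and relative energy}

\begin{lem}\label{lem:relative}
For all $t\in[0,T]$,
\begin{equation}\label{eq:relent}
\Hrel(t)+c\int_0^tW\le\Hrel(0)+\int_0^t\Big(C\Hrel+\Rem(\nabla\log U)+C\eps^2W^{1/2}\Big).
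\end{equation}
If $u$ has finite energy, then also
\begin{equation}\label{eq:relen}
E_\eps[w(t)]+\int_0^tV\le E_\eps[w(0)]+\int_0^t\Big(-\Rem(\nabla\nu)+C\eps^2W^{1/2}\Big).
\end{equation}
\end{lem}

\begin{proof}
The fluxes belong to $L^1((0,T)\times\Td)$, so the equation for $u_i$ can be tested with any function in $C^1([0,T]\times\Td)$, in particular with $\log U_i$ and $\nu_i$. We also have $\p_tU_i=\DIV(U_i\nabla(\nu_i+r_i))$. Write $\Hrel=\Phi[u]-\sum_i\int u_i\log U_i$. By Lemma \ref{lem:entropy}, $\Hrel$ is absolutely continuous and
\begin{align*}
\Hrel'&=\sum_i\int\Big(-\nabla u_i\cdot\nabla\mu_i+u_i\nabla\mu_i\cdot\nabla\log U_i+U_i\nabla\frac{u_i}{U_i}\cdot\nabla(\nu_i+r_i)\Big)\\
&=-\sum_i\int(\nabla w_i-w_i\nabla\log U_i)\cdot\nabla(\xi_i-r_i).
\end{align*}
Here we used $U_i\nabla(u_i/U_i)=\nabla u_i-u_i\nabla\log U_i=\nabla w_i-w_i\nabla\log U_i$. Thus
\[
\Hrel'\le-\D_\eps[w]+\Rem(\nabla\log U)+C\eps^2\|w\|_{H^1},
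\]
and \eqref{eq:relent} follows from \eqref{eq:coer} and \eqref{eq:basic}.

Next, $E_\eps[w]=E_\eps[u]-\langle\nu,u\rangle+E_\eps[U]$. By the symmetry of $L_\eps$,
\[
\frac d{dt}\big(E_\eps[U]-\langle\nu,u\rangle\big)=\sum_i\int u_i\nabla\mu_i\cdot\nabla\nu_i-\langle\p_tU,\xi\rangle .
\]
Integrating and adding \eqref{eq:energy} with $s=0$, we obtain
\begin{align*}
E_\eps[w(t)]-E_\eps[w(0)]&\le\sum_i\int_0^t\!\int\big(U_i\nabla(\nu_i+r_i)-u_i\nabla\mu_i\big)\cdot\nabla\xi_i\\
&=-\int_0^t\Big(V+\Rem(\nabla\nu)+\sum_i\int\xi_i\DIV(U_i\nabla r_i)\Big).
\end{align*}
The last sum is bounded in modulus by $C\eps^2\|\xi\|$, which proves \eqref{eq:relen}.
\end{proof}

Integration by parts gives $|\Rem(Z)|\le C\|Z\|_{C^1}W$, but this constant need not be small. The next lemma improves the bound so that the term can be absorbed.

\begin{lem}\label{lem:remainder}
Let $Z$ range over a bounded subset of $C^1(\Td)$ and let $\delta>0$. For all sufficiently small $\eps$ and a.e.\ $t$,
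\[
|\Rem(Z)|\le
\begin{cases}
\delta W+C_\delta\Hrel&\text{if $A$ is positive definite},\\
\delta(W+V)+C_\delta\Hrel&\text{if $A=a\otimes a$ with all $a_i>0$}.
\end{cases}
\]
\end{lem}

\begin{proof}
Put $X=\|w\|+\|Aw\|_{H^1}$. By \eqref{eq:tail} and \eqref{eq:basic}, for every $R\ge1$,
\[
X\le C(R^{-1}+\eps)W^{1/2}+C_R\Hrel^{1/2}.
\]
By Young's inequality, it is therefore enough to bound $|\Rem(Z)|$ by $CXW^{1/2}$ in the first case and by $CX(W+V)^{1/2}$ in the second. In the first case, integration by parts gives $|\Rem(Z)|\le C\|w\|_{H^1}\|\xi\|\le CXW^{1/2}$.

In the second case let $z=a\cdot w$ and $P=B_\eps[z]$. Then
\begin{equation}\label{eq:P}
\xi_i=a_iP-(Gw)_i,\qquad\|P\|\le CW^{1/2},\qquad\|z\|_{H^1}\le CX .
\end{equation}
The contribution of $Gw$ to $\Rem(Z)$ is at most $C\|w\|\|\nabla w\|$. It remains to estimate $\int w_iZ_i\cdot\nabla P$. Let $m>0$ be the minimum of $a\cdot U$ on $[0,T]\times\Td$, let $\chi=\min(1,2|z|/m)$, and decompose
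\[
w_i=(1-\chi)w_i+\chi u_i-\chi U_i .
\]

At a point where $\chi<1$ we have $a\cdot u\ge m/2$, so $u_j\ge c$ for some $j$. Applying \eqref{eq:P} with this index, we get $|\nabla P|\le C\big(\sum_j\sqrt{u_j}\,|\nabla\xi_j|+|\nabla w|\big)$ on $\{\chi<1\}$. Hence
\[
\int(1-\chi)|w_i||\nabla P|\le C\|w\|(W+V)^{1/2}.
\]
For the second piece, the bounds $\chi\le\min(1,C|w|)$ and $u_i\le C+|w|$ imply $\chi\sqrt{u_i}+\chi u_i\le C|w|$. Applying \eqref{eq:P} with the index $i$, we get
\[
\int\chi u_i|\nabla P|\le C\int|w|\big(\sqrt{u_i}\,|\nabla\xi_i|+|\nabla w|\big)\le C\|w\|(W+V)^{1/2}.
\]
The third piece depends on $w$ only through $z$, so we integrate by parts:
\[
\Big|\int\chi U_iZ_i\cdot\nabla P\Big|\le C\|\chi\|_{H^1}\|P\|\le C\|z\|_{H^1}\|P\|\le CXW^{1/2}.\qedhere
\]
\end{proof}

\subsection{Upper and lower bounds}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\underline{\textit{Step 1: The upper bounds.}} In case (i), inequality \eqref{eq:relent}, Lemma \ref{lem:remainder} with a small $\delta$, and Young's inequality give
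\[
\Hrel(t)+c\int_0^tW\le\Hrel(0)+C\eps^4+C\int_0^t\Hrel .
\]
The claim follows from Gronwall's lemma and \eqref{eq:basic}.

In case (ii), by \eqref{eq:coer} and \eqref{eq:basic} we can fix $C_*$ so large that
\[
\mathcal F:=C_*\Hrel+E_\eps[w]\ge c\,(\Hrel+\|w\|_\eps^2).
\]
Since $\Hrel(0)\le\sum_i\int w_i(0)^2/U_i(0)$, we have $\mathcal F(0)\le C\|w(0)\|_\eps^2$. We add $C_*$ times \eqref{eq:relent} to \eqref{eq:relen}, and then choose $\delta$ small in Lemma \ref{lem:remainder}. This yields
\[
\mathcal F(t)+c\int_0^t(W+V)\le\mathcal F(0)+C\eps^4+C\int_0^t\mathcal F,
\]
and Gronwall's lemma applies again.

\underline{\textit{Step 2: The lower bound.}} Let $w(0)=0$. Step 1 shows that $\int_0^TW\le C\eps^4$. If \eqref{eq:lower} fails, then $\eps^{-2}\sup_t\|w\|_{L^1}\to0$ along a sequence. Along it, $\eps^{-2}\xi$ is bounded in $L^2((0,T)\times\Td)$ and each of its spatial Fourier coefficients tends to zero uniformly. Hence $\eps^{-2}\xi\weak0$. Subtracting the equations for $u$ and $U$ gives, for smooth $\varphi$,
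\[
\int w_i(t)\varphi=\int_0^t\!\int\Big(\xi_i\DIV(U_i\nabla\varphi)+\xi_i\DIV(w_i\nabla\varphi)-w_i\nabla\nu_i\cdot\nabla\varphi+U_i\nabla r_i\cdot\nabla\varphi\Big).
\]
The second term on the right is $O(\eps^4)$ by \eqref{eq:basic}. After division by $\eps^2$, all terms except the last one tend to zero. By \eqref{eq:consistency}, we conclude that $\int U_i\nabla(A\Lambda U)_i\cdot\nabla\varphi=0$ for all $t$ and $\varphi$. By density we may take $\varphi=(A\Lambda U)_i$, so $\Lambda AU$ is constant in space. The symbol $\frac1{24}\int\omega(y)(k\cdot y)^4\diff y$ of $\Lambda$ is positive for $k\neq0$. Therefore $AU(t)$ is constant in space for every $t\in[0,T]$, which contradicts the assumption on $U(0)$.
\end{proof}

\section{Failure of strong convergence without parabolicity}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\underline{\textit{Step 1: A common kernel.}} If a unit vector $e$ lies in $\ker A\cap\ker G$, take $u_\eps=\one+\frac12e\cos(2\pi n_\eps x_1)$ with integers $n_\eps\to\infty$. Then $L_\eps u_\eps=-G\one$ is constant, so $u_\eps$ is a stationary solution with energy $-\frac12\one\cdot G\one$. It has all the required properties.

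\underline{\textit{Step 2: An unstable mode.}} Assume now that $\ker A\cap\ker G=\{0\}$. We claim that $\lambda A-G$ has a negative eigenvalue for all large $\lambda$. This is clear if $A$ has one. Otherwise, since \eqref{P} fails, there is $e\ne0$ with $Ae=0$ and $e\cdot(\lambda A-G)e\le0$. If $\lambda A-G$ were positive semidefinite, then $(\lambda A-G)e=0$ and so $Ge=0$, which is excluded.

The rank of $\lambda A-G$ is constant for large $\lambda$, because its minors are polynomials in $\lambda$. Fix a small $\eps$, and let $3\sigma>0$ be the smallest modulus of a negative eigenvalue of $\eps^{-2}A-G$. For $n\in\mathbb N$ and $j\in\Z\setminus\{0\}$ put $M^{(j)}=M_\eps((2\pi nj,0,\dots,0))$. By \eqref{eq:symbol}, $M^{(j)}\to\eps^{-2}A-G$ as $n\to\infty$, uniformly in $j$, and for large $n$ these matrices all have the same rank. Hence, for large $n$:
\begin{itemize}
\item every eigenvalue of every $M^{(j)}$ lies in $(-\infty,-2\sigma]\cup[0,\infty)$;
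\item $M^{(1)}e=-\lambda_1e$ for some unit vector $e\in\R^N$ and some $\lambda_1\in[2\sigma,4\sigma]$.
\end{itemize}
We look for a solution of the form
\[
u(t,x)=\one+v(s,y),\qquad y=2\pi nx_1,\qquad s=(2\pi n)^2(t-T)-1/\sigma,
\]
with a real function $v=\sum_{j\ne0}\hat v_j(s)e^{\mathrm ijy}$ defined for $s\le0$. If $M$ denotes the multiplier with symbol $M^{(j)}$, system \eqref{eq:NL} becomes
\begin{equation}\label{eq:v}
\p_sv-\p_y^2Mv=\p_yg(v),\qquad g_i(v)=v_i\,\p_y(Mv)_i .
\end{equation}

\underline{\textit{Step 3: A fixed point.}} For functions with continuous Fourier coefficients define
\[
\|f\|_*=\sum_{j\in\Z}\sup_{s\le0}e^{-\sigma|j|s}|\hat f_j(s)|,\qquad\|v\|_{\mathcal X}=\|v\|_*+\sigma^{-1}\|\p_yMv\|_* .
\]
Let $\mathcal X$ be the Banach space of real $v$ with mean zero and $\|v\|_{\mathcal X}<\infty$. The norm $\|\cdot\|_*$ is submultiplicative, because $s\le0$. Therefore
\begin{equation}\label{eq:bilinear}
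\|g(v)-g(\tilde v)\|_*\le\sigma\big(\|v\|_{\mathcal X}+\|\tilde v\|_{\mathcal X}\big)\|v-\tilde v\|_{\mathcal X}.
\end{equation}
For a given real $g$, we solve $\p_sv-\p_y^2Mv=\p_yg$ mode by mode, in an orthonormal eigenbasis of $M^{(j)}=M^{(-j)}$. For the eigenvalue $m$ the equation has the form $p'+j^2mp=\mathrm ijq$, and we choose
\[
p(s)=\begin{cases}
\displaystyle\mathrm ij\int_{-\infty}^se^{-j^2m(s-s')}q(s')\diff s'&\text{if }m\ge0,\\[3mm]
\displaystyle-\mathrm ij\int_s^0e^{-j^2m(s-s')}q(s')\diff s'&\text{if }m\le-2\sigma .
\end{cases}
\]
If $|q(s)|\le e^{\sigma|j|s}$, then $e^{-\sigma|j|s}|p(s)|$ is at most $(|j|m+\sigma)^{-1}$ in the first case and $(|j||m|-\sigma)^{-1}$ in the second. In both cases
\[
(\sigma+|j||m|)\,|p(s)|\le3e^{\sigma|j|s}.
\]
This defines a linear solution operator $S$ with $\|Sg\|_{\mathcal X}\le C_N\sigma^{-1}\|g\|_*$, where $C_N$ depends only on $N$.

The function $v^0=\delta\exp(\lambda_1s)\cos(y)\,e$ solves the homogeneous equation, and $\|v^0\|_{\mathcal X}\le5\delta$. By \eqref{eq:bilinear}, the map $v\mapsto v^0+Sg(v)$ is a contraction of the ball of radius $6\delta$ in $\mathcal X$ when $\delta$ is small in terms of $N$ alone. Its fixed point solves \eqref{eq:v} and satisfies $\|v-v^0\|_{\mathcal X}\le36C_N\delta^2$. We fix $\delta=\delta(N)\le1/12$ so small that, in addition,
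\begin{equation}\label{eq:amplitude}
|\hat v_1(-1/\sigma)|\ge\tfrac12\delta\exp(-4)-36C_N\delta^2\ge\tfrac14\delta\exp(-4).
\end{equation}

\underline{\textit{Step 4: Conclusion.}} We have $|v|\le\frac12$ and $|\hat v_j(s)|\le e^{\sigma|j|s}$. Thus $v$ is smooth in $y$ for $s<0$, and by \eqref{eq:v} also in $s$. So $u$ is a smooth solution of \eqref{eq:NL} on $[0,T]$ with $\frac12\le u_i\le\frac32$. By \eqref{eq:amplitude}, $\|u(T)-\one\|_{L^1}\ge\frac14\delta\exp(-4)$, independently of $\eps$ and $n$. On the other hand, for every $l\in\mathbb N$,
\[
\|u(0)-\one\|_{C^l}\le C_l\,n^l\exp\big(-\sigma(2\pi n)^2T\big),
\]
and $\sigma$ does not depend on $n$. We choose $n=n_\eps\ge1/\eps$ so large that this is at most $\eps$ for all $l\le1/\eps$. Then $u_\eps(0)\to\one$ in $C^\infty$, and the initial energies are bounded because $|E_\eps[f]|\le C\|f\|_{H^1}^2$. Finally, $u_\eps(t)$ is a bounded $1/n_\eps$-periodic function of $x_1$ with mean $\one$. Hence $u_\eps\to\one$ in $C([0,T];\Pro)$.
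\end{proof}

\appendix

\section{Commutator and compactness lemmas}

The first lemma is a variant of the commutator estimate of \cite{DL}, with the regularity placed on the density.

\begin{lem}\label{lem:comm}
Let $f\in L^2(s,t;H^1(\Td))$ and $v\in L^2((s,t)\times\Td;\Rd)$, and denote convolution with $K_\delta$ by a subscript. Then $r_\delta=\DIV((fv)_\delta-f_\delta v_\delta)\to0$ in $L^1((s,t)\times\Td)$.
\end{lem}

\begin{proof}
At a fixed time,
\[
r_\delta(x)=\int\nabla K_\delta(y)\cdot v(x-y)\big(f(x-y)-f_\delta(x)\big)\diff y-\nabla f_\delta(x)\cdot v_\delta(x).
\]
We have $\|\nabla K_\delta\|_{L^1}\le C/\delta$, and $\|f(\cdot-y)-f_\delta\|\le2\delta\|\nabla f\|$ for $|y|\le\delta$. Hence $\|r_\delta\|_{L^1}\le C\|\nabla f\|\|v\|$. The claim is clear for smooth $f$, $v$, and follows in general by density from this uniform bilinear bound.
\end{proof}

\begin{lem}\label{lem:compact}
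Let $\eps_n\in(0,\eps_0]$, where either $\eps_n\equiv\eps$ or $\eps_n\to\eps=0$. Suppose that $u_n\to u$ in $C([0,T];\Pro)$ and that $\sup_n\int_\tau^T\|\nabla u_n\|_{\eps_n}^2<\infty$ for some $\tau\in[0,T)$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $u_n\to u$, $\nabla u_n\weak\nabla u$ and $L_{\eps_n}u_n\weak L_\eps u$ in $L^2((\tau,T)\times\Td)$;
\item if $\eps=0$, then $Au_n\to Au$ in $L^2(\tau,T;H^1(\Td))$;
\item $E_\eps[u(t)]\le\liminf_nE_{\eps_n}[u_n(t)]$ for every $t\in[0,T]$;
\item along a subsequence, $u_n(s)\to u(s)$ in $L^2(\Td)$ and $E_{\eps_n}[u_n(s)]\to E_\eps[u(s)]$ for a.e.\ $s\in(\tau,T)$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $k$, we have $\hat u_n(t,k)\to\hat u(t,k)$ uniformly in $t$, and $b_{\eps_n}(k)\to b_\eps(k)$. Fatou's lemma gives $\int_\tau^T\|\nabla u\|_\eps^2<\infty$. It also gives (c), since the modes $|k|\ge k_0$ contribute nonnegative terms to the energy. By \eqref{eq:coer} and \eqref{eq:tail},
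\[
\int_\tau^T\Big(\|u_n^{>R}\|^2+\big|E_{\eps_n}[u_n^{>R}]\big|\Big)\le\frac C{R^2},\qquad\int_\tau^T\|Au_n^{>R}\|_{H^1}^2\le C(R^{-1}+\eps_n)^2,
\]
and the same holds for $u$ with $\eps$ in place of $\eps_n$. Letting first $n\to\infty$ and then $R\to\infty$, we obtain the strong convergences in (a) and (b), as well as $E_{\eps_n}[u_n]\to E_\eps[u]$ in $L^1(\tau,T)$. This implies (d). The weak convergences in (a) follow from \eqref{eq:mu}, the limits being identified by their Fourier coefficients.
\end{proof}

\section{Regular solutions of the local system}

For positive definite $A$ the next statement is classical parabolic theory. We give a proof which covers singular $A$.

\begin{proposition}\label{prop:regular}
Assume \eqref{P} and let $U^0\in\Pro$ be smooth, with all components bounded below by $2c_0>0$. Then \eqref{eq:L} has a regular solution with $U(0)=U^0$ on $[0,T]$ for some $T>0$.
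\end{proposition}

\begin{proof}
Fix an integer $m>d/2+11$ and let $\Pi_n$ be the projection onto the frequencies $|k|\le n$. For large $n$, consider the mass-preserving system of ordinary differential equations
\[
\p_tU_i=\Pi_n\DIV(U_i\nabla\mu_i),\qquad\mu=L_0U,\qquad U(0)=\Pi_nU^0,
\]
for as long as $U_i\ge c_0$ for all $i$. On this interval $|\hat U_i(k)|\le1$. Since $M_0(k)\ge c\Id$ for $|k|\ge k_0$, there is a constant $C_m$ such that
\[
Y:=C_m+\sum_{|\iota|=m}E_0[\p^\iota U]\ge1+c\|U\|_{H^m}^2 .
\]
Put $X=\|\nabla\mu\|_{H^m}$. As $\Pi_n$ commutes with $L_0$ and with derivatives,
\[
Y'=-\sum_{i,\,|\iota|=m}\int\p^\iota(U_i\nabla\mu_i)\cdot\nabla\p^\iota\mu_i\le-cX^2+CX\sum_{i,\,|\iota|=m}\big\|[\p^\iota,U_i]\nabla\mu_i\big\| .
\]
The standard Moser commutator estimate, Sobolev embedding and interpolation give
\[
\big\|[\p^\iota,U_i]\nabla\mu_i\big\|\le C\big(\|\nabla U\|_\infty\|\nabla\mu\|_{H^{m-1}}+\|U\|_{H^m}\|\nabla\mu\|_\infty\big)\le C\big(Y^{\frac{m+1}{2m}}X^{1-\frac1m}+Y\big).
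\]
By Young's inequality, $Y'\le CY^{m+1}$. Moreover, $\|\p_tU\|_\infty\le C\|\p_tU\|_{H^{m-4}}\le CY$. Hence $Y$ stays bounded and $U_i\ge c_0$ on an interval $[0,T]$ independent of $n$. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];H^{m-1})$ to a solution of \eqref{eq:L}. The equation then gives $U\in C^1([0,T];H^{m-5})\subset C^1([0,T];C^6)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} H.~Abels and C.~Hurm. Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator. arXiv:2307.02264.

\bibitem{BM} L.~Boccardo and F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.}, 19:581--597, 1992.

\bibitem{CCP} J.~A. Carrillo, K.~Craig, and F.~S. Patacchini. A blob method for diffusion. \emph{Calc. Var. Partial Differential Equations}, 58, Paper No.~53, 2019.

\bibitem{CES} J.~A. Carrillo, C.~Elbar, and J.~Skrzeczkowski. Degenerate Cahn-Hilliard systems: From nonlocal to local. arXiv:2303.11929.

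\bibitem{CEFF} J.~A. Carrillo, A.~Esposito, C.~Falc\'o, and A.~Fern\'andez-Jim\'enez. Competing effects in fourth-order aggregation-diffusion equations. arXiv:2307.14706.

\bibitem{DMPZ} E.~Davoli, G.~Marino, J.-F. Pietschmann, and N.~Zamponi. Existence and local asymptotics for a system of cross-diffusion equations with nonlocal Cahn-Hilliard terms. arXiv:2408.07396.

\bibitem{DRST} E.~Davoli, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. Degenerate nonlocal Cahn-Hilliard equations: Well-posedness, regularity and local asymptotics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37:627--651, 2020.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

\bibitem{DR} J.~Duchon and R.~Robert. Global vortex sheet solutions of Euler equations in the plane. \emph{J. Differential Equations}, 73:215--224, 1988.

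\bibitem{EF} C.~Elbar and A.~Fern\'andez-Jim\'enez. A deterministic particle approximation for a fourth-order equation. arXiv:2512.11441.

\bibitem{ES1} C.~Elbar and J.~Skrzeczkowski. Degenerate Cahn-Hilliard equation: From nonlocal to local. arXiv:2208.08955.

\bibitem{ES2} C.~Elbar and J.~Skrzeczkowski. Nonlocal-to-local convergence of the Cahn-Hilliard equation with degenerate mobility and the Flory-Huggins potential. arXiv:2407.03844.

\bibitem{EG} C.~M. Elliott and H.~Garcke. On the Cahn-Hilliard equation with degenerate mobility. \emph{SIAM J. Math. Anal.}, 27:404--423, 1996.

\bibitem{FBC} C.~Falc\'o, R.~E. Baker, and J.~A. Carrillo. A local continuum model of cell-cell adhesion. arXiv:2206.14461.

\bibitem{HJT} X.~Huo, A.~J\"ungel, and A.~E. Tzavaras. Existence and weak-strong uniqueness for Maxwell-Stefan-Cahn-Hilliard systems. arXiv:2205.06478.

\bibitem{HKP} C.~Hurm, P.~Knopf, and A.~Poiatti. Nonlocal-to-local convergence rates for strong solutions to a Navier-Stokes-Cahn-Hilliard system with singular potential. arXiv:2403.10947.

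\bibitem{LMG} P.-L. Lions and S.~Mas-Gallic. Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332:369--376, 2001.

\bibitem{MRST} S.~Melchionna, H.~Ranetbauer, L.~Scarpa, and L.~Trussardi. From nonlocal to local Cahn-Hilliard equation. arXiv:1803.09729.

\end{thebibliography}

\end{document}
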